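\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\G}{\mathcal{G}}
\newcommand{\Safe}{\mathrm{Safe}}
\newcommand{\Exp}{\mathrm{Exp}}
\newcommand{\push}{\mathit{push}}
\newcommand{\pop}{\mathit{pop}}
\newcommand{\rew}{\mathit{rew}}
\newcommand{\collapse}{\mathit{collapse}}
\newcommand{\inc}{\mathit{inc}}
\newcommand{\dec}{\mathit{dec}}
\newcommand{\test}{\mathit{test}}
\newcommand{\type}{\mathrm{type}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\block}{\mathrm{block}}
\newcommand{\enc}{\mathrm{enc}}
\newcommand{\true}{\mathsf{true}}
\newcommand{\false}{\mathsf{false}}
\newcommand{\ite}[3]{\mathsf{if}\ #1\ \mathsf{then}\ #2\ \mathsf{else}\ #3}
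\newcommand{\low}{{\downarrow}}

\title{Parity to Safety without Counter Encodings\\ for Pushdown and Collapsible Pushdown Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hague, Meyer, Muskalla, and Zimmermann showed that parity games over collapsible pushdown systems of a fixed order reduce, directly and in polynomial time, to safety games of the same order.
We give a shorter, self-contained proof with a different reduction.
Our safety game writes no binary counters.
It logs ranks on the stack and lets the adversary claim that an odd rank has been logged too often, a claim that is checked by three recursive equations.
A single exchange argument on a winning strategy replaces the induction over order reductions.
The only result on games that we import is positional determinacy.
\end{abstract}

\section{Introduction}

Many verification questions amount to finding the winner of a game between a system and its environment.
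In a safety game the system has to stay out of bad states.
In a parity game it has to meet a condition on the ranks that recur forever, which is enough to capture the $\mu$-calculus.

Pushdown systems model first-order recursion, and collapsible pushdown systems~\cite{HMOS08} model higher-order recursion.
At order $n$, both kinds of game are $n$-EXPTIME-complete~\cite{W01,CW07,HMOS08}.
Hence there is a polynomial-time reduction from parity to safety, but it encodes a decision procedure as a Turing machine and says nothing about how plays correspond.
Hague, Meyer, Muskalla, and Zimmermann~\cite{HMMZ18} found a direct one.

Their construction counts occurrences of odd ranks, following Bernet et al.~\cite{BJW02} for finite games and Fridman and Zimmermann~\cite{FZ12} for pushdown games.
To bound the counters, they show that adding counters commutes with the order reduction of~\cite{HMOS08,BCHMOS21}, and descend to the order-$1$ bound of~\cite{FZ12}.
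To store the counters, they use the nested binary encoding of Cachat and Walukiewicz~\cite{CW07}, with subgames for copying, incrementing, and resetting.
We know of no other direct reduction.
Parys~\cite{P21} has since given a simpler order reduction for recursion schemes, which concerns only one of these ingredients.

Our contribution is a proof of the same theorem that needs no order reduction, no commutation lemma, no separate order-$1$ bound, and no counter encoding.
It rests on two observations.
First, the counters need not be written down.
If each move pushes one log entry, the ordinary stack operations leave exactly the entries to be counted on the topmost order-$1$ stack.
The adversary needs the count only once, so the test may destroy the stack, and it can use the heights of the higher-order stacks as its variables.
Second, the bound can be read off a winning strategy, for all orders at once.
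Histories fall into finitely many types, and histories of equal type can stand in for one another.

Several of our tools come from earlier work.
Scores go back to McNaughton~\cite{M00}.
Ours are essentially the stair-scores of~\cite{FZ12} at order $1$ and the counter values of~\cite{HMMZ18} in general.
Ancestors, and the tracking of least ranks since an ancestor, are from~\cite{HMOS08}.
Our views resemble the P-views used by Ong~\cite{O06}, and Lemma~\ref{lem:chain} has counterparts for recursion schemes in~\cite{O06,KO09}.
Our types adapt the residuals that Salvati and Walukiewicz~\cite{SW14} extract from a winning strategy, which extend the return sets of~\cite{W01}.
Representing a large number by a procedure from bit positions to bits is an idea of Jones~\cite{J01}, which Kobayashi et al.~\cite{KLB17} used to eliminate fixpoints.

\section{Preliminaries}

We use the model of~\cite{HMMZ18}.
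The order $n\geq 1$ is fixed throughout, as it is there.
We write $[i,j]$ for $\{i,\dots,j\}$, and let $\Exp_0(K)=K$ and $\Exp_{d+1}(K)=2^{\Exp_d(K)}$.

\subsection{Higher-Order Collapsible Stacks}\label{sec:stacks}

Let $\Sigma$ be a finite set of letters, each with a link order $\lambda(a)\in[1,n]$.
An order-$0$ stack, or \emph{character}, is a letter $a$ with a link $i\in\mathbb{N}$, written $a^i$.
An order-$k$ stack is a non-empty sequence of order-$(k-1)$ stacks.
The topmost order-$k$ stack inside an order-$n$ stack is its \emph{top $k$-stack}.
The operations are as follows, and are undefined if they would leave an empty sequence.
\begin{itemize}
\item $\push_k$, for $k\in[2,n]$, duplicates the top element of the top $k$-stack.
\item $\push_b$ puts $b^{h-1}$ on the top $1$-stack, where $h$ is the length of the top $\lambda(b)$-stack.
\item $\rew_b$ changes the top letter to $b$, which must have the same link order, and keeps the link.
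\item $\pop_k$, for $k\in[1,n]$, removes the top element of the top $k$-stack.
\item $\collapse$, with $a^i$ on top, keeps only the bottom $i$ elements of the top $\lambda(a)$-stack.
\end{itemize}
We consider stacks built by these operations from an initial stack with a single character $a_I^0$.

It helps to treat pops and collapse alike.
For $k\in[1,n]$, \emph{register $k$} has order $k$ and holds the top $k$-stack without its top element.
With $a^i$ on top, \emph{register $0$} has order $\lambda(a)$ and holds the bottom $i$ elements of the top $\lambda(a)$-stack.
We call $\pop_k$ the \emph{return} through register $k$, and $\collapse$ the return through register $0$.
A return through a register of order $k$ is said to have order $k$.
It is defined iff the register is non-empty, and it replaces the top $k$-stack by the contents of the register.

Links keep their destination.
Suppose $b$ is pushed while register $k=\lambda(b)$ holds $u$.
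From then on, every order-$k$ stack that contains this character or a copy has $u$ as a bottom part, with the character strictly above it.
This is true right after the push.
It persists because $u$ cannot change until everything above it is gone, and because the character is only copied within its order-$k$ stack or together with all of it.
So register $0$ holds $u$ whenever the character is on top, and we may regard $u$ as part of the character, as in annotated stacks~\cite{BCHS12}.
In particular, every return removes at least one element.
If $k=1$, a single character separates $u$ from the pushed one, so a collapse removes exactly two characters.

\subsection{Collapsible Pushdown Systems and Games}

An order-$n$ \emph{collapsible pushdown system} (CPDS) has a finite set $P$ of control states, an alphabet $\Sigma$, an initial state $p_I$, an initial letter $a_I$, a rank function $\rho:P\to\mathbb{N}$, and a set of rules $(p,a,o,p')$.
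Such a rule is applicable in a configuration $\langle p,w\rangle$ if $w$ has top letter $a$ and the operation $o$ is defined on $w$.
It leads to $\langle p',o(w)\rangle$.
The size of the system is $|P|+|\Sigma|$.

In a game, each state belongs to Elvis or to Agnetha, and its owner picks the next rule.
Plays start in the initial configuration and are infinite: every configuration is assumed to have a successor.
Elvis wins a play of a \emph{parity game} if the least rank that occurs infinitely often is even.
In a \emph{safety game} the ranks are $1$ and $2$, and he wins if rank $1$ never occurs.
He wins the game if he has a strategy that wins all plays consistent with it.
In the games we construct, a player who cannot move loses.
This abbreviates giving each state a move to a sink that is losing for its owner.

From now on $\G$ is a parity game over an order-$n$ CPDS.
After renumbering, its ranks lie in $[0,m]$ with $m\leq 2|P|$.
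A \emph{history} is a finite prefix of a play.
We let it record the rules used, which does not affect the winner.
The history without moves is $\varepsilon$, and $x\delta$ extends $x$ by the rule $\delta$.
For a proper prefix $y$ of $x$, let $\rho(y,x]$ be the least rank of a state entered by a move of $x$ after $y$.

\begin{theorem}[Positional Determinacy~\cite{EJ91,Z98}]\label{thm:pos}
In a parity game with finitely many ranks on an arbitrary graph, a player who wins from a vertex can do so with a strategy that depends only on the current vertex.
\end{theorem}

\subsection{Views and Types}

A return resumes a stack that was saved earlier in the play.
To keep track of when, we \emph{stamp} the top character with $x$ at the end of each history $x$, overwriting its previous stamp.
Stamps are copied along with characters.

\begin{definition}[Ancestors and Views]
The \emph{ancestor} $\alpha_i(x)$ is the stamp of the topmost character in register $i$ after $x$, or $\bot$ if the register is empty.
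The \emph{parent} $\pi(x\delta)$ is $\alpha_i(x)$ if $\delta$ is a return through register $i$, and $x$ if $\delta$ is not a return.
A history is a \emph{child} of its parent.
The \emph{view} of $x$ is the sequence $x,\pi(x),\pi(\pi(x)),\dots,\varepsilon$.
\end{definition}

\begin{lemma}[Ancestors]\label{lem:anc}
If register $i$ has order $k$ after $x$ and is non-empty, it holds the top $k$-stack of the proper prefix $\alpha_i(x)$ of $x$.
A move $\delta$ from $x$ changes the ancestors only as follows.
\begin{itemize}
\item $\push_k$ sets $\alpha_k$ to $x$.
\item $\push_b$ sets $\alpha_1$ to $x$ and $\alpha_0$ to $\alpha_{\lambda(b)}(x)$.
\item A return of order $k$, with $y=\pi(x\delta)$, sets $\alpha_h$ to $\alpha_h(y)$ for all $h\in[0,k]$. It also restores the top letter of $y$.
\end{itemize}
\end{lemma}

\begin{proof}
We use induction on $x$.
Initially all registers are empty.
A $\push_k$ saves the top $k$-stack of $x$, whose top character is stamped $x$, in register $k$.
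A $\push_b$ does the same for $k=1$ and gives register $0$ the old contents of register $\lambda(b)$.
By induction, a return reinstates the top $k$-stack of $y$, and with it the top letter and the registers $0,\dots,k$ of $y$.
No other register changes, and neither rewriting nor stamping affects a register.
\end{proof}

\begin{definition}[Labels and Scores]
The \emph{label} of $x\neq\varepsilon$ is $\ell(x)=\rho(\pi(x),x]$, and $\ell(\varepsilon)=0$.
Suppose $r=\ell(x)$ is odd.
The \emph{score} of $x$ is the number of histories with label $r$ that come, in the view of $x$, before the first history with a smaller label.
In particular, it is at least $1$.
\end{definition}

\begin{example}[after~\cite{FZ12}]
Let Agnetha push characters for as long as she likes in a state of rank $0$.
If she stops, they are popped in a state of rank $1$ and play enters a loop of rank $0$.
Elvis wins, although rank $1$ can occur arbitrarily many times in a row.
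Views hide these occurrences.
The parent of each pop is the history just before the matching push, so the label of the pop is $0$.
\end{example}

Labels can be computed from finite information, as in the rank-aware systems of~\cite{HMOS08}.
We state this with an extra parameter that Section~\ref{sec:bound} will use.
An \emph{annotation} $R$ gives each history $y$ in some prefix-closed set a tuple of arbitrary values $R(y)=(R_1(y),\dots,R_n(y))$.

\begin{definition}[Types]
Let $x$ end in state $p$ with top letter $a$.
If register $i$ is empty, let $\theta_i(x)=\bot$.
Otherwise let $\theta_i(x)=\bigl(\rho(y,x],\,R_k(y)\bigr)$, where $y=\alpha_i(x)$ and $k$ is the order of the register.
The \emph{type} of $x$ and its \emph{outer part} above $k\in[0,n]$ are
\[
\type(x)=(p,\ell(x),a,\theta_0(x),\dots,\theta_n(x)),\qquad
\out_k(x)=(p,\ell(x),\theta_{k+1}(x),\dots,\theta_n(x)).
\]
\end{definition}

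Note that $\type(x)$ uses $R$ only on proper prefixes of $x$.

\begin{lemma}[Locality]\label{lem:local}
The following dependencies are given by functions that are the same for all histories and annotations.
\begin{enumerate}
\item[(a)] The rules applicable after $x$ are determined by $\type(x)$.
\item[(b)] If $\delta$ is not a return, $\type(x\delta)$ is determined by $\delta$, $\type(x)$, and $R(x)$.
\item[(c)] If $\delta$ is a return of order $k$, then $\out_k(x\delta)$ is determined by $\delta$ and $\type(x)$.
Moreover, $\type(x\delta)$ is determined by $k$, $\out_k(x\delta)$, and $\type(\pi(x\delta))$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), the type shows the state, the top letter, and which registers are empty.
For the rest we apply Lemma~\ref{lem:anc}.
Let $r$ be the rank of the target state of $\delta$, and put $(r',X)\low r=(\min(r',r),X)$ and $\bot\low r=\bot$.

In (b), the new state and letter are given by $\delta$, and the label is $r$.
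Each $\theta_i$ becomes $\theta_i(x)\low r$, except that $\push_k$ sets $\theta_k=(r,R_k(x))$, and $\push_b$ sets $\theta_1=(r,R_1(x))$ and $\theta_0=\theta_{\lambda(b)}(x)\low r$.

In (c), let $\delta$ return through register $i$ and let $y=\pi(x\delta)$.
The new label $\ell$ is the first component of $\theta_i(x)\low r$, and $\theta_h(x\delta)=\theta_h(x)\low r$ for $h>k$.
The new letter is that of $y$, and $\theta_h(x\delta)=\theta_h(y)\low\ell$ for $h\leq k$.
\end{proof}

\section{Main Result and Proof Outline}

We prove the main theorem of~\cite{HMMZ18}, for a new reduction $\Safe$.

\begin{theorem}[From Parity to Safety]\label{thm:main}
From a parity game $\G$ over an order-$n$ CPDS one can compute, in polynomial time, a safety game $\Safe(\G)$ of polynomial size over an order-$n$ CPDS such that Elvis wins $\G$ iff he wins $\Safe(\G)$.
\end{theorem}

Let
\[
K=16\,|\Sigma|\,|P|\,(m+1)\qquad\text{and}\qquad N=\Exp_n(K).
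\]
An \emph{alarm} is a history whose label is odd and whose score is a multiple of $N$.
We use multiples because divisibility is easy to test.
The first two lemmas show that winning $\G$ is the same as being able to avoid alarms.

\begin{lemma}[Bounded Scores]\label{lem:bound}
If Elvis wins $\G$, he has a strategy under which every history with an odd label has a score below $N$.
\end{lemma}

\begin{lemma}[Unbounded Scores]\label{lem:alarm}
Every play of $\G$ that Agnetha wins has an alarm as a prefix.
\end{lemma}

The third lemma turns the avoidance of alarms into a small safety game.

\begin{lemma}[From Alarms to Safety]\label{lem:safe}
One can compute in polynomial time a safety game $\Safe(\G)$ over an order-$n$ CPDS that Elvis wins iff he has a strategy in $\G$ that avoids alarms.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If Elvis wins $\G$, he can avoid alarms by Lemma~\ref{lem:bound}, since scores are positive.
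Conversely, a strategy that avoids alarms wins $\G$ by Lemma~\ref{lem:alarm}.
Now apply Lemma~\ref{lem:safe}.
\end{proof}

The three lemmas are proved, independently of each other, in Sections~\ref{sec:bound}, \ref{sec:chain}, and~\ref{sec:poly}.

\section{Bounded Scores}\label{sec:bound}

We prove Lemma~\ref{lem:bound}.
Let $\sigma$ be a winning strategy for Elvis and $T$ the set of histories consistent with it.
We annotate each history with the ways in which play returns to it, and choose one representative for each type.
The new strategy always imitates the representative of the current type.

\paragraph*{The Annotation}
For $y\in T$ and $k\in[1,n]$ let
\[
R_k(y)=\{\,\out_k(z)\mid z\in T\text{ is a child of $y$ whose last move is a return of order $k$}\,\}.
\]
Since $\out_k$ mentions only $R_{k+1},\dots,R_n$, this defines $R_n,\dots,R_1$ in turn.

There are fewer than $N$ types.
Indeed, $\out_k$ takes at most $q_k$ values, where
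\[
q_n=|P|(m+1),\qquad q_{k-1}=q_k\bigl(1+(m+1)2^{q_k}\bigr)\leq 2^{3q_k}.
\]
The factor in brackets bounds the number of values of $\theta_i$ for a register of order $k$, and it is at most $q_0$.
A type consists of $\out_0$, a letter, and $\theta_0$, so with $s=|\Sigma|$ there are at most $sq_0^2$ types.
Finally, $16sq_n=K$ and $16sq_{k-1}^2\leq 2^{4+s+6q_k}\leq 2^{16sq_k}$.
By induction, $16sq_0^2\leq\Exp_n(K)=N$.

\paragraph*{The Representatives}
Consider an auxiliary parity game that starts at $\type(\varepsilon)$.
At a type, Elvis picks a history in $T$ of that type.
At a history, Agnetha moves to the type of one of its children in $T$, and loses if there is none.
The rank of a type is its label, and histories have rank $m$.

Elvis wins by picking $\varepsilon$ first, and afterwards always a child of his previous pick.
If this goes on forever, his picks cut a play consistent with $\sigma$ into finite segments, and their labels are the least ranks of these segments.
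So the least label that occurs infinitely often is even.

By Theorem~\ref{thm:pos} he has a positional winning strategy $f$.
Thus $f(\tau)\in T$ has type $\tau$.
Write $\tau\to\tau'$ if $\tau'$ is the type of a child of $f(\tau)$ in $T$.
Since $f$ is winning,
\begin{equation}\label{eq:cycle}
\text{every $\to$-cycle reachable from $\type(\varepsilon)$ has an even least label.}
\end{equation}

\paragraph*{The Strategy}
We define a strategy $\sigma'$ together with an annotation $R'$ of the histories consistent with it, by induction on length.
Let $\type'$ and $\out'$ refer to $R'$.
Once $R'$ is known on the proper prefixes of $x$, put
\[
\hat x=f(\type'(x)),\qquad R'(x)=R(\hat x),\qquad \sigma'(x)=\sigma(\hat x)\ \text{ if Elvis is to move}.
\]
We have $\type'(\varepsilon)=\type(\varepsilon)$, and we claim that for every $x\delta$ consistent with $\sigma'$,
\begin{equation}\label{eq:edge}
\type'(\pi(x\delta))\to\type'(x\delta).
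\end{equation}
This also shows that $\type'(x\delta)$ occurs in $T$, so that the definition can continue.

Since $\type(\hat x)=\type'(x)$, Lemma~\ref{lem:local}(a) shows that the same rules are applicable after $x$ and after $\hat x$, and the same player moves.
Hence $\sigma'(x)$ is a legal move, and $\hat x\delta\in T$.

If $\delta$ is not a return, then $\pi(x\delta)=x$ and $\hat x\delta$ is a child of $\hat x$.
Its type is $\type'(x\delta)$ by Lemma~\ref{lem:local}(b), as required.

Now let $\delta$ return through a register $i$ of order $k$, and let $y=\alpha_i(x)=\pi(x\delta)$.
The first half of Lemma~\ref{lem:local}(c), the definition of $R_k$, and the equality of the components $\theta_i$ in $\type(\hat x)$ and $\type'(x)$ give
\[
\out'_k(x\delta)=\out_k(\hat x\delta)\ \in\ R_k(\alpha_i(\hat x))=R'_k(y)=R_k(\hat y).
\]
So $\hat y$ has a child $z\in T$, reached by a return of order $k$, with $\out_k(z)=\out'_k(x\delta)$.
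The parents of $z$ and $x\delta$ satisfy $\type(\hat y)=\type'(y)$.
By the second half of Lemma~\ref{lem:local}(c), $\type(z)=\type'(x\delta)$.
This proves~\eqref{eq:edge}.

To finish, let $x$ be consistent with $\sigma'$ and have an odd label $r$.
By~\eqref{eq:edge}, the types along its view, read from $\varepsilon$, form a $\to$-path.
If two of the histories counted by the score of $x$ had the same type, they would enclose a cycle with least label $r$, contrary to~\eqref{eq:cycle}.
So the score is at most the number of types, which is below $N$. \qed

\section{Unbounded Scores}\label{sec:chain}

Views skip parts of a play.
For Lemma~\ref{lem:alarm} we need that a single infinite view accounts for the whole play.
The argument uses the nested multiset order~\cite{DM79}, written with ordinals.

\begin{lemma}[Infinite View]\label{lem:chain}
Every play has prefixes $\varepsilon=x_0,x_1,x_2,\dots$ with $\pi(x_{t+1})=x_t$ for all $t$.
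\end{lemma}

\begin{proof}
Suppose not.
Then the prefixes of the play form a well-founded tree under $\pi$.
So we can assign them ordinals such that $\gamma(x)<\gamma(\pi(x))$ for $x\neq\varepsilon$.

We weigh the stack after $x$, ignoring links.
The top character weighs $\gamma(x)+1$.
Every other character weighs $\gamma(y)$, where $y$ is its stamp.
A sequence of elements with weights $\beta_1\geq\dots\geq\beta_h$, in whatever order they occur, weighs $\omega^{\beta_1}+\dots+\omega^{\beta_h}$.
Replacing one element by finitely many lighter ones, possibly none, makes the sequence lighter, and with it every stack that contains the sequence.

Consider a move $\delta$ from $x$.
If it is not a return, then $\gamma(x\delta)+1\leq\gamma(x)$.
Thus the new top character is lighter than the old one, and so is the old one once it is buried.
Hence $\rew_b$ replaces the top character by one lighter character, $\push_b$ replaces it by two, and $\push_k$ replaces the top $(k-1)$-stack by two lighter ones.
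If $\delta$ is a return with $\pi(x\delta)=y$, it removes at least one element and changes the weight of the exposed character from $\gamma(y)$ to $\gamma(x\delta)+1\leq\gamma(y)$.
So every move makes the stack lighter, which is impossible in an infinite play.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:alarm}]
Take $x_0,x_1,\dots$ from Lemma~\ref{lem:chain}.
The labels of $x_1,x_2,\dots$ are the least ranks of consecutive segments of the play.
As Agnetha wins, the least label $r$ that occurs infinitely often is odd.
After the last $x_t$ with a label below $r$, the $N$th one with label $r$ has score $N$.
\end{proof}

\section{Polynomial Reduction}\label{sec:poly}

We prove Lemma~\ref{lem:safe}.
The safety game keeps the view of the current history on its top $1$-stack, so that the score is present in unary.
We first show how to test such a number for divisibility by $N$.

\subsection{The Score Test}

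Suppose every letter carries a label in $[0,m]$, and the bottom letter of every order-$1$ stack has label $0$.
Fix an odd rank $r$.
The test works with the following numbers.
\begin{itemize}
\item $c_1$ is the number of characters with label $r$ in the top $1$-stack above the topmost smaller label.
\item $c_k$, for $k\in[2,n]$, is the length of the top $k$-stack minus one.
\item $c_{n+1}\in[0,K-1]$ is kept in the control state.
\end{itemize}
For $k\in[2,n]$ let $\dec_k=\pop_k$ and $\inc_k=\push_k$.
The operation $\dec_1$ pops characters while their label exceeds $r$ and then pops one with label $r$.
It is undefined if it finds a smaller label instead.
The operation $\inc_{n+1}$ adds $1$ to $c_{n+1}$ modulo $K$.

Put $N_{n+1}=K$ and $N_k=2^{N_{k+1}}$, so that $N_1=N$.
For all $k\in[1,n]$ we have two properties.
\begin{itemize}
\item $\dec_k$ is defined iff $c_k>0$. It decrements $c_k$ and preserves $c_{k+1}$.
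\item $\inc_{k+1}$ is always defined. It preserves $c_k$ and, modulo $N_{k+1}$, increments $c_{k+1}$.
\end{itemize}
This lets $c_{k+1}$ address a bit of $c_k$.
Let $Z_{n+1}$ be the test $c_{n+1}=0$, and for $k\in[1,n]$ define
\begin{align*}
D_k&\;=\;\ite{Z_{k+1}}{\true}{\langle\inc_{k+1}\rangle(D_k\wedge\neg B_k)},\\
B_k&\;=\;\ite{D_k}{\langle\dec_k\rangle\neg B_k}{\langle\dec_k\rangle B_k},\\
Z_k&\;=\;\ite{Z_{k+1}}{\langle\inc_{k+1}\rangle(D_k\wedge\neg B_k)}{\langle\inc_{k+1}\rangle Z_k}.
\end{align*}
These are recursive Boolean programs without side effects, evaluated on a stack and a value of $c_{n+1}$.
The expression $\langle o\rangle F$ is false if $o$ is undefined, and otherwise has the value of $F$ on the result of $o$.
A conditional evaluates its guard and then only the selected branch, both on the same input.
We treat $\neg$ and $\wedge$ as abbreviations for conditionals.

\begin{lemma}[Divisibility]\label{lem:div}
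For $k\in[1,n+1]$, the evaluation of $Z_k$ terminates, and yields $\true$ iff $N_k$ divides $c_k$.
\end{lemma}

\begin{proof}
The case $k=n+1$ is immediate, and we proceed downwards.
Let $j=(-c_{k+1})\bmod N_{k+1}$.
By induction, $Z_{k+1}$ tests whether $j=0$.
The operation $\inc_{k+1}$ decrements $j$ modulo $N_{k+1}$, and $\dec_k$ preserves $j$.
We show that $D_k$ and $B_k$ terminate, with
\[
D_k\iff 2^j\text{ divides }c_k,\qquad\qquad B_k\iff\text{bit $j$ of $c_k$ is }1,
\]
where bits are numbered from $0$.
We use induction on $c_k+j$ and treat $D_k$ before $B_k$.
The equation for $D_k$ is correct because $2^0$ divides everything, and for $j>0$ a number is divisible by $2^j$ iff it is divisible by $2^{j-1}$ and has bit $j-1$ equal to $0$.
The equation for $B_k$ yields $\false$ if $c_k=0$.
For $c_k>0$ it is correct because $c_k$ and $c_k-1$ differ in bit $j$ iff $2^j$ divides $c_k$.

Finally, $Z_k$ decrements $j$ until it is $0$ and then once more, so it evaluates $D_k\wedge\neg B_k$ at $j=N_{k+1}-1$.
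This holds iff $2^{N_{k+1}}=N_k$ divides $c_k$.
\end{proof}

We turn the programs into a safety game in the usual way.
Besides $c_{n+1}$, a control state holds a \emph{claim} $(F,v)$ by Agnetha that the subexpression $F$ has the truth value $v$.
\begin{itemize}
\item If $F$ is a constant or $Z_{n+1}$, play moves to a sink that is winning for Agnetha if the claim is right and for Elvis otherwise.
Any other name is replaced by its definition.
\item If $F$ is a conditional, Agnetha announces a value $v'$ for the guard.
Elvis continues either with the claim that the guard has value $v'$, or with the claim that the branch selected by $v'$ has value $v$.
\item If $F=\langle o\rangle F'$, then $o$ has to be performed, by Agnetha if $v=\true$ and by Elvis if $v=\false$.
A player who cannot complete it loses.
Play continues with $(F',v)$.
\end{itemize}
Agnetha's winning sink has rank $1$, and all other states have rank $2$.

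By induction on a terminating evaluation, Agnetha wins from a right claim and Elvis wins from a wrong one.
At a conditional, Agnetha defends a right claim by announcing the actual value of the guard.
Elvis refutes a wrong claim by choosing the guard if she lies about it, and the branch if she does not.
The other cases are immediate.

Let $\test_r$ be the state with claim $(Z_1,\true)$ and $c_{n+1}=0$.
By Lemma~\ref{lem:div}, Agnetha wins from $\test_r$ if $N$ divides $c_1$, and Elvis wins otherwise.
The test has $O(nK)$ control states.

\subsection{The Simulation}

We now use a constant annotation, so each $\theta_i$ is just a rank or $\bot$.
Types then range over a set of $|P|\,|\Sigma|\,(m+1)(m+2)^{n+1}$ tuples.
The proof of Lemma~\ref{lem:local} shows how to compute $\type(x\delta)$ from $\delta$, $\type(x)$, and $\type(\pi(x\delta))$.

\paragraph*{Control States and Alphabet}
The letters of $\Safe(\G)$ are \emph{entries}.
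An entry is one of these tuples, either marked or unmarked.
It has the label of the tuple and the link order of the letter in the tuple.
The entry $e(x)$ of a history is $\type(x)$, marked iff $x=\varepsilon$ or the last move of $x$ is some $\push_b$.

The control states are those of $\G$ with their owners, those of the tests for all odd $r\leq m$, the sinks, and intermediate states for the rules below.
An intermediate state remembers a rule, a type, and a phase from a fixed finite set, and belongs to Agnetha.
Only her winning sink has rank $1$.
The initial state is $p_I$ and the initial letter is $e(\varepsilon)$.

\paragraph*{Rules}
A \emph{block} is a run of unmarked entries on top of one marked entry, and will represent one character of $\G$.
Suppose the simulation of $x$ has reached a state of $\G$, with $e(x)$ on top.
The owner chooses a rule $\delta$ that is applicable according to $\type(x)$.
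Both $\delta$ and $\type(x)$ are remembered, and three steps follow.
\begin{enumerate}
\item The operation of $\delta$ is carried out on blocks.
For $\rew_b$ and $\push_b$, nothing happens.
For $\push_k$ and $\pop_k$ with $k\geq2$, the same operation is applied.
For $\pop_1$, one block is popped.
For $\collapse$ with link order $1$, two blocks are popped.
For any other $\collapse$, entries are popped until a marked one is on top, and then $\collapse$ is applied.
\item The top entry is now $e(\pi(x\delta))$, as we show below.
From it and the remembered data, $e(x\delta)$ is computed and pushed.
\item Agnetha continues in the target state of $\delta$.
If the label $r$ of the new entry is odd, she may move to $\test_r$ instead.
\end{enumerate}
Steps 1 and 2 are deterministic.
There are polynomially many states and letters, and the rules can be listed in polynomial time.

\paragraph*{Correctness}
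Let $\block(y)$ be $e(y)$ if this entry is marked, and $e(y)$ on top of $\block(\pi(y))$ otherwise.
Let $\enc(x)$ be the stack of $\G$ after $x$, with each character replaced by the block of its stamp.
If the character has link order at least $2$, the marked entry of the block has the same link order and link.
All other links are disregarded, as they are never used.
We show by induction that after the simulation of $x$,
\begin{enumerate}
\item[(i)] the stack is $\enc(x)$, and
\item[(ii)] its top $1$-stack lists, from top to bottom, the entries of the view of $x$.
\end{enumerate}
Both hold for $\varepsilon$.
Consider a move $\delta$ from $x$.

A collapse with link order $1$ removes two characters (Section~\ref{sec:stacks}).
Links of higher order count stacks of order at least $1$, and the encoding does not change the number of these.
So for returns and for $\push_k$, step 1 does to blocks what $\delta$ does to characters.
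By Lemma~\ref{lem:anc}, the top $1$-stack after step 1 is that of $\enc(\pi(x\delta))$.
This also holds for $\rew_b$ and $\push_b$, where $\pi(x\delta)=x$.
Hence the top entry is $e(\pi(x\delta))$, and step 2 establishes (ii).
For $\push_b$, step 2 opens a new block with the required link.
For all other operations it extends $\block(\pi(x\delta))$ to $\block(x\delta)$, which mirrors the new stamp on the top character.
This establishes (i).

Every order-$1$ stack has $e(\varepsilon)$, with label $0$, at the bottom, as the test requires.
By (ii), if Agnetha moves to $\test_r$ after the simulation of $x\delta$, then $c_1$ is the score of $x\delta$.
She therefore wins the test if $x\delta$ is an alarm, and Elvis wins it otherwise.

Outside the tests, the players have the same choices as in $\G$, apart from moving to their own losing sinks.
If Elvis can avoid alarms in $\G$, he wins $\Safe(\G)$ by copying that strategy and winning any test that Agnetha starts.
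Conversely, a winning strategy in $\Safe(\G)$ induces a strategy in $\G$.
This strategy avoids alarms, since at an alarm Agnetha could start the test and win.
This proves Lemma~\ref{lem:safe}. \qed

\section{Conclusion}

We reproved that parity games over order-$n$ CPDS reduce in polynomial time to safety games of the same order.
The reduction simulates the game move by move, logs one entry per move, and counts only when Agnetha asks for it.
A winning strategy for the safety game yields one for the parity game.
No collapse is introduced if the input has none, so the theorem also holds within pushdown systems and within higher-order pushdown systems.
As in~\cite{HMMZ18}, the degree of the polynomial depends on $n$.
Here the only source of this dependence is the tuple of $n+1$ ranks in a type.

\end{document}
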